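\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,bbm,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cA}{\overline{\mathscr{A}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\car}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
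\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\bint}{\Xint-}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conditionW}{Condition (W)}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Semiclassical Weyl Laws in Noncommutative Geometry without Commutator Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponge recently showed that, for a $p$-summable spectral triple $(\sA,\sH,D)$, Weyl laws for the operators $aD^2a$ (Condition~(W)) imply semiclassical Weyl laws and Connes' integration formulas. We prove that for $p\neq2$ the spectral triple hypothesis can be deleted. The conclusions hold for any selfadjoint $D$ with compact resolvent and any unital $*$-algebra of bounded operators, because Condition~(W) forces the algebra to commute asymptotically with $|D|$. This is false for $p=2$, where we determine the missing condition. We obtain necessary and sufficient conditions for the semiclassical Weyl law, both for an algebra and for a single potential, with any regularly varying growth of positive index. Finally, if the operators $aD^2a$ obey Weyl laws with arbitrary coefficients, then the semiclassical limits still exist, provided $p$ is not an even integer. This restriction is also sharp.
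\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Weyl's law has a classical form, which describes the large eigenvalues of one operator, and a semiclassical form, which counts the eigenvalues of $h^2\Delta+V$ below a fixed energy as $h\to0^+$. Both make sense in Connes' noncommutative geometry~\cite{Co:NCG}, where a manifold is replaced by a spectral triple $(\sA,\sH,D)$. The one axiom that ties the algebra $\sA$ to the operator $D$ is the boundedness of the commutators $[D,a]$, $a\in\sA$.

McDonald--Sukochev--Zanin~\cite{MSZ} proved a semiclassical Weyl law for Lipschitz regular spectral triples of dimension $p>2$ under a Tauberian condition. Ponge~\cite{Po1,Po2} removed the restrictions on regularity and dimension, and derived the semiclassical law from classical ones. His theorem, which to our knowledge is the most general to date, has three hypotheses:
\begin{enumerate}
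\item[(a)] The commutators $[D,a]$, $a\in\sA$, are bounded.
\item[(b)] For each positive invertible $a\in\sA$, the operator $aD^2a$ obeys a Weyl law with power growth.
\item[(c)] The coefficients in these laws come from a linear functional.
\end{enumerate}
His proof rests on~(a), through double operator integrals and a refinement of a lemma of Connes--Sukochev--Zanin. The last section of~\cite{Po1} records a question of Goffeng on relaxing~(a) to a higher-order condition, and also raises the matter of Weyl laws with logarithmic corrections.

In this article we determine which of these hypotheses are needed. Hypothesis~(a) is superfluous unless $p=2$. For the existence of the semiclassical limits, (a) and~(c) are both superfluous unless $p$ is an even integer. These exceptional values cannot be removed.

\subsection{Spectral Condition (W)}
Throughout, $\sH$ is a separable infinite-dimensional Hilbert space, $D$ is a selfadjoint operator on $\sH$ with compact resolvent, and $\sA\subseteq\sL(\sH)$ is a $*$-algebra containing the identity. \emph{Nothing is assumed about $[D,a]$}, and the elements of $\sA$ need not preserve $\dom D$.

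Let $\cA$ be the norm closure of $\sA$, let $\cA_{++}$ be its set of positive invertible elements, and put $\sA_{++}=\sA\cap\cA_{++}$. For $a\in\cA_{++}$ the operator $aD^2a$ is selfadjoint on $a^{-1}\dom D^2$ and has compact resolvent. We write $\lambda_j(aD^2a)$ for its positive eigenvalues in increasing order, with multiplicity. Fix $p>0$ and a non-zero positive linear functional $\tau$ on $\cA$. The following condition is that of~\cite{Po1}.

\begin{conditionW}
For all $a\in\sA_{++}$, we have $\lim_{j\to\infty}j^{-\frac2p}\lambda_j(aD^2a)=\tau[a^{-p}]^{-\frac2p}$.
\end{conditionW}

\subsection{Semiclassical Weyl laws, spectral asymptotics, and integration formulas}
We write $N(H;\lambda)$ for the number of eigenvalues of $H$ that are $<\lambda$. For a compact operator $T$ we write $\mu_j(T)$ for its singular values and, if $T=T^*$, $\pm\lambda_j^\pm(T)$ for its positive and negative eigenvalues (completed by zeros if there are finitely many). The ideals $\sL_{s,\infty}$ and $(\sL_{s,\infty})_0$ are defined by $\mu_j(T)=O(j^{-1/s})$ and $\mu_j(T)=o(j^{-1/s})$. Negative powers of $|D|$ vanish on $\ker D$, and $a_\pm=\frac12(|a|\pm a)$.

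An operator $T\in\sL_{1,\infty}$ is \emph{spectrally measurable} if $j\lambda_j^\pm(\Re T)$ and $j\lambda_j^\pm(\Im T)$ converge. All positive normalized traces then take the same value $\bint T$ on it, and for $T=T^*$ this value is $\lim j\lambda_j^+(T)-\lim j\lambda_j^-(T)$ (see~\cite{Po:JNCG}).

\begin{theoremalph}[Main Theorem]\label{thm:A}
Assume Condition~\textup{(W)}. If $p=2$, assume also that $[|D|^{-1},a]\in(\sL_{2,\infty})_0$ for all $a\in\sA$. Then the following hold for all $q>0$ and $a\in\cA$.
\begin{enumerate}
\item The functional $\tau$ is a trace, and $[|D|^{-q},a]\in(\sL_{p/q,\infty})_0$.
\item For all $V=V^*\in\cA$ and $\lambda\in\R$,
\[
\lim_{h\to0^+}h^pN\big(h^{2q}|D|^{2q}+V;\lambda\big)=\tau\big[(V-\lambda)_-^{\frac p{2q}}\big].
\]
\item We have
\begin{gather*}
\lim_{j\to\infty}j^{\frac qp}\mu_j\big(|D|^{-\frac q2}a|D|^{-\frac q2}\big)=\lim_{j\to\infty}j^{\frac qp}\mu_j\big(a|D|^{-q}\big)=\tau\big[|a|^{\frac pq}\big]^{\frac qp},\\
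\lim_{j\to\infty}j^{\frac qp}\lambda_j^\pm\big(|D|^{-\frac q2}a|D|^{-\frac q2}\big)=\tau\big[a_\pm^{\frac pq}\big]^{\frac qp}\qquad(a=a^*).
\end{gather*}
\item If $T$ is $a|D|^{-p}$ or $|D|^{-\frac p2}a|D|^{-\frac p2}$, then $T$ and $|T|$ are spectrally measurable, with $\bint T=\tau[a]$ and $\bint|T|=\tau[|a|]$.
\end{enumerate}
For $p=2$ the additional assumption does not follow from Condition~\textup{(W)}, and it is necessary for~\textup{(2)} to hold, even for a single value of $q$.
\end{theoremalph}

For spectral triples, parts (2)--(4) are the main results of~\cite[\S\S1.2--1.4]{Po1}. Theorem~\ref{thm:A} contains them, since bounded commutators imply the additional assumption (see Corollary~\ref{cor:C}).

\subsection{Necessary and sufficient conditions}
We can allow nonclassical growth. Fix a continuous function $\varphi:(0,\infty)\to(0,\infty)$ such that $\varphi(xh)/\varphi(h)\to x^{-p}$ as $h\to0^+$, for every $x>0$. The \emph{classical case} is $\varphi(h)=h^{-p}$. Set
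\[
P_h=\car_{[0,1]}(h|D|),\qquad N_q(V;h)=N\big(h^{2q}|D|^{2q}+V;0\big).
\]
We say that $V=V^*\in\cA$ \emph{obeys Weyl's law at order $q$} if
\[
\lim_{h\to0^+}\varphi(h)^{-1}N_q(V;h)=\tau\big[V_-^{\frac p{2q}}\big].
\]
Other energy levels are reached by replacing $V$ with $V-\lambda$. Consider the following conditions.
\begin{itemize}
\item[$(\mathrm W_q)$] For all $a\in\sA_{++}$, we have $N(a|D|^{2q}a;h^{-2q})\sim\tau[a^{-p/q}]\varphi(h)$.
\item[$(\mathrm S_q)$] Every $V=V^*\in\cA$ obeys Weyl's law at order $q$.
\item[(L)] For all $a\in\sA$, we have $\varphi(h)^{-1}\Tr[aP_h]\to\tau[a]$.
\end{itemize}
In the classical case $(\mathrm W_1)$ is Condition~(W). Condition~(L) is the local Weyl law, and it extends by continuity to $\cA$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, define the \emph{F\o lner algebra} of $D$ by
\[
\sF_D=\big\{a\in\sL(\sH);\ \|[P_h,a]\|_2^2=o(\varphi(h))\big\}.
\]
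When $\Tr P_h\sim\tau[1]\varphi(h)$ this is a $C^*$-algebra. In the classical case it then consists of all $a$ such that $[|D|^{-1},a]\in(\sL_{p,\infty})_0$ (Lemma~\ref{lem:Folner}).

\begin{theoremalph}[Characterization]\label{thm:B}
The following are equivalent, and they imply that $\tau$ is a trace.
\begin{enumerate}
\item[(i)] $(\mathrm W_q)$ holds for some $q\neq p/2$.
\item[(ii)] $(\mathrm S_q)$ holds for some $q>0$.
\item[(iii)] $(\mathrm S_q)$ holds for all $q>0$.
\item[(iv)] \textup{(L)} holds and $\sA\subseteq\sF_D$.
\end{enumerate}
\end{theoremalph}

In particular, the generalized spectral triples of Goffeng--Mesland~\cite[Appendix~A]{GM} are covered in all dimensions. This answers Goffeng's question.

\begin{corollaryalph}[Higher-Order Spectral Triples]\label{cor:C}
Suppose that for each $a\in\sA$ there are $C>0$ and $\gamma\in[0,1)$ such that, for all $\xi,\eta\in\dom D$,
\[
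\big|\scal{aD\xi}{\eta}-\scal{a\xi}{D\eta}\big|\le C\big\|(1+D^2)^{\frac\gamma4}\xi\big\|\,\big\|(1+D^2)^{\frac\gamma4}\eta\big\|.
\]
If \textup{(L)} holds, or if $(\mathrm W_q)$ holds for some $q>0$, then all the conditions of Theorem~\ref{thm:B} hold.
\end{corollaryalph}

\subsection{Weyl laws for a single potential}
The central step is that one operator at one energy level already detects asymptotic commutativity.

\begin{theoremalph}[Rigidity]\label{thm:D}
Assume \textup{(L)}. Let $q>0$ and $V=V^*\in\cA$.
\begin{enumerate}
\item If $V_-\in\sF_D$, then $V$ obeys Weyl's law at order $q$.
\item Suppose that $q<p/2$, or that $q>p/2$ and $V\le0$. If $V$ obeys Weyl's law at order $q$, then $V_-\in\sF_D$.
\item $V-\lambda$ obeys Weyl's law at order $q$ for all $\lambda\in\R$ if and only if $V\in\sF_D$.
\end{enumerate}
\end{theoremalph}

The restrictions in~(2) are necessary (Example~\ref{ex:mean}). In the classical case with $p\ne2$, it follows that under~(L) a given operator $aD^2a$ has the asymptotics prescribed by Condition~(W) if and only if $[|D|^{-1},a]\in(\sL_{p,\infty})_0$.

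\subsection{Weyl laws with arbitrary coefficients}
We now drop hypothesis~(c) as well. Asymptotic commutativity may then fail, but the semiclassical law survives.

\begin{theoremalph}[Existence of Semiclassical Limits]\label{thm:E}
Assume that $\lim j^{-2/p}\lambda_j(aD^2a)$ exists in $(0,\infty)$ for every $a\in\sA_{++}$. If $p\notin2\N$, then for every $V=V^*\in\cA$ there is a finite positive measure $\mu_V$ on the convex hull of $\Sp V$ such that
\[
\lim_{h\to0^+}h^pN\big(h^2D^2+V;\lambda\big)=\int(\lambda-v)_+^{\frac p2}\,d\mu_V(v)\qquad\forall\lambda\in\R.
\]
This measure is determined by the limits in the assumption. For each $p\in2\N$ there is an example with $\sA=\C^2$ in which the assumption holds and $h^pN(h^2D^2+V;0)$ has no limit for some $V$.
\end{theoremalph}

\subsection{Examples}
The exception $p=2$ occurs for a familiar geometry, the conformally deformed quantum $2$-torus (Example~\ref{ex:torus}). The next result describes the exact scope of Condition~(W). Amenable traces are recalled in Section~\ref{sec:Examples}.

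\begin{theoremalph}[Realization]\label{thm:F}
Let $\tau$ be a state on a separable unital $C^*$-algebra $\sB$. If $p\neq2$, then Condition~\textup{(W)} holds for some faithful unital representation of $\sB$ and some $D$ if and only if $\tau$ is an amenable trace. If $p=2$, such a representation and operator exist for every state.
\end{theoremalph}

\subsection{Operator-theoretic tools}
The passage from the F\o lner property to eigenvalue asymptotics is a Szeg\H{o}-type argument of Widom~\cite{Wi}, which Hekkelman--McDonald~\cite{HM} brought to spectral triples. The link between summability and amenable traces goes back to Connes~\cite{Co:ETDS} (see also~\cite{Br,CS}). The new part of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D} is the opposite passage, from eigenvalue asymptotics to commutativity.

Its finite-dimensional model is the equality case of the Golden--Thompson and Araki--Lieb--Thirring inequalities (see~\cite{Hi}). We need a version that tolerates errors $o(\varphi(h))$. We get it from an identity which writes the defect in a determinant inequality as an integral of squared commutators (Lemma~\ref{lem:identity}), together with Araki's inequality~\cite{Ar}. Theorem~\ref{thm:E} combines Stahl's solution of the BMV conjecture~\cite{St} with a Liouville-type argument. Related integral representations for pairs of matrices are due to Hein\"avaara~\cite{He}. The proofs of our theorems use neither double operator integrals nor the results of~\cite{Po1,Po2}.

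\subsection{Organization of the paper}
Section~\ref{sec:Folner} treats counting functions and the F\o lner algebra. The trace identity is proved in Section~\ref{sec:Identity} and applied to Theorem~\ref{thm:D} in Section~\ref{sec:Single}. Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:Main}, and Theorem~\ref{thm:E} in Section~\ref{sec:Arbitrary}. Section~\ref{sec:Examples} contains the counterexamples and the proof of Theorem~\ref{thm:F}.

\section{Counting Functions and the F\o lner Algebra}\label{sec:Folner}
Let $\Pi_0$ be the projection onto $\ker D$. Replacing $D$ by $D+\Pi_0$ changes its powers by finite rank operators, changes our counting functions by $O(1)$, and leaves $P_h$ unchanged for $h\le1$. So we assume from now on that $D$ is invertible. When $q$ is given we write $r=p/(2q)$.

\subsection{Counting functions}
For $T$ compact and $s>0$, let $n(s;T)$ and $n^\pm(s;T)$ count the $\mu_j(T)$ and the $\lambda_j^\pm(T)$ that exceed $s$. We use the following standard consequences of the min-max principle (see~\cite{BS}):
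\begin{equation}\label{eq:Fan}
n(s+t;S+T)\le n(s;S)+n(t;T),\qquad N(H+T;\lambda)\le N(H;\lambda+s)+n(s;T).
\end{equation}
The first inequality also holds for $n^\pm$. In the second, $T=T^*$ and $H$ is bounded below with compact resolvent. The Birman--Schwinger principle gives
\begin{equation}\label{eq:BS}
N_q(V;h)=n^-\big(h^{2q};|D|^{-q}V|D|^{-q}\big),\qquad N_q(-c;h)=n\big(h^{2q};c^{\frac12}|D|^{-2q}c^{\frac12}\big)\quad(c\ge0).
\end{equation}
In particular $N_q(-a^{-2};h)=N(a|D|^{2q}a;h^{-2q})$ for $a\in\cA_{++}$.

\begin{lemma}\label{lem:closure}
If $w(c):=\lim\varphi(h)^{-1}N_q(-c;h)$ exists and is finite for all $c=a^{-2}$ with $a\in\sA_{++}$, then it exists for all $c\in\cA_{++}$ and is continuous in $c$. In particular, under $(\mathrm W_q)$ the potential $-c$ obeys Weyl's law at order $q$ for all $c\in\cA_{++}$.
\end{lemma}
\begin{proof}
We have $N_q(-tc;h)=N_q(-c;t^{-1/2q}h)$. Hence, if $w(c')$ exists and $t^{-1}c'\le c\le tc'$, then the upper and lower limits of $\varphi(h)^{-1}N_q(-c;h)$ lie in $[t^{-r}w(c'),t^rw(c')]$. As the elements $a^{-2}$, $a\in\sA_{++}$, are dense in $\cA_{++}$, we may take $t$ arbitrarily close to $1$.
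\end{proof}

In the rest of this section we assume that $\Tr P_h\sim\tau[1]\varphi(h)$. Given $\beta>0$, set
\begin{equation}\label{eq:notation}
A_h=(h|D|)^\beta,\qquad\rho=p/\beta,\qquad E_h(y)=\car_{[0,y]}(A_h)=P_{hy^{-1/\beta}}.
\end{equation}
Under (L) we have $\varphi(h)^{-1}\Tr[aE_h(y)]\to\tau[a]y^\rho$. For each $\epsilon\in(0,\rho)$ and all small $h$,
\begin{equation}\label{eq:Potter}
\Tr E_h(y)\le C_\epsilon\varphi(h)\max(y^{\rho-\epsilon},y^{\rho+\epsilon})\qquad\forall y>0.
\end{equation}
Indeed, if $hy^{-1/\beta}$ is below a suitable fixed $h_0$, this follows from Potter's bounds~\cite[Theorem~1.5.6]{BGT}. Otherwise the left-hand side is at most $\Tr P_{h_0}$, and it vanishes unless $y\ge h^\beta\|D^{-1}\|^{-\beta}$, while $\varphi(h)h^{p-\beta\epsilon}\to\infty$. It follows from~\eqref{eq:Potter} that $A_h^{-1}$ is in the Schatten class $\sL_s$ for all $s>\rho$.

\subsection{The F\o lner algebra}
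Call a family $(T_h)$ of compact operators \emph{negligible} if $n(\epsilon;T_h)=o(\varphi(h))$ for every $\epsilon>0$. By~\eqref{eq:Fan}, negligible families are stable under sums, adjoints, and multiplication by bounded families. The same inequality gives the following criterion.
\begin{itemize}
\item[$(*)$] A family is negligible if, for each $\delta>0$ and small $h$, it is the sum of a negligible family, a family of rank $\le\delta\varphi(h)$, and a family of norm $\le\delta$.
\end{itemize}
If $\|T_h\|_2^2=o(\varphi(h))$, then $T_h$ is negligible. The converse holds for bounded families of rank $O(\varphi(h))$.

\begin{lemma}\label{lem:Folner}
$\sF_D$ is a unital $C^*$-algebra. For $a\in\sL(\sH)$ and $\beta>0$, the following are equivalent:
\begin{center}
\textup{(i)} $a\in\sF_D$;\qquad\textup{(ii)} $[A_h^{-1},a]$ is negligible;\qquad\textup{(iii)} $[(1+A_h)^{-1},a]$ is negligible.
\end{center}
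In the classical case \textup{(ii)} means that $[|D|^{-\beta},a]\in(\sL_{p/\beta,\infty})_0$.
\end{lemma}
\begin{proof}
The family $[P_h,a]$ is bounded and has rank $O(\varphi(h))$, so $a\in\sF_D$ if and only if it is negligible. Leibniz's rule and $(*)$ then show that $\sF_D$ is a $C^*$-algebra.

Assume (i). Then $[E_h(y),a]$ is negligible for each $y>0$. For any $\delta>0$, the function $y^{-1}$ on $(0,\infty)$ is the sum of a finite linear combination of functions $\car_{(0,y_k]}$, a function supported in $(0,\delta]$, and a function bounded by $\delta$. As $\Tr E_h(\delta)\sim\tau[1]\delta^\rho\varphi(h)$, criterion $(*)$ gives (ii).

Next, (ii) implies (iii), because $[(1+A_h)^{-1},a]=(1+A_h^{-1})^{-1}[A_h^{-1},a](1+A_h^{-1})^{-1}$.

Assume (iii). The functions $g\in C_0[0,\infty)$ for which $[g(A_h),a]$ is negligible form a closed algebra containing $(1+y)^{-1}$. By the Stone--Weierstrass theorem this is all of $C_0[0,\infty)$. If $g=1$ on $[0,1]$ and $g=0$ on $[1+\delta,\infty)$, then the rank of $P_h-g(A_h)$ is at most $\tau[1]((1+\delta)^\rho-1+o(1))\varphi(h)$. Thus $(*)$ gives (i).

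The last assertion follows from $n(\epsilon;h^{-\beta}T)=n(\epsilon h^\beta;T)$.
\end{proof}

\begin{proposition}\label{prop:suff}
Assume \textup{(L)}. Every $V=V^*\in\cA\cap\sF_D$ obeys Weyl's law at every order $q$.
\end{proposition}
\begin{proof}
Let $\delta,\epsilon\in(0,1)$ and choose $m$ with $(m\delta)^{2q}>\|V\|+1$. Put $Q_k=\car_{((k-1)\delta,k\delta]}(h|D|)$ for $1\le k\le m$, and $Q_\infty=1-\sum_{k\le m}Q_k$. Let $V'$ be the sum of all the blocks $Q_kVQ_k$, including $k=\infty$. Then $V-V'=\sum_k[V,Q_k]Q_k$ is negligible. With $A_h=(h|D|)^{2q}$, the inequality~\eqref{eq:Fan} gives
\[
N(A_h+V';-\epsilon)-o(\varphi(h))\le N_q(V;h)\le N(A_h+V';\epsilon)+o(\varphi(h)).
\]
The operator $A_h+V'$ is block diagonal, and its block on $\ran Q_\infty$ is $\geq1$.

For $k\le m$, let $V_k$ be the compression of $V$ to $\ran Q_k$. The operator
\[
Q_kV^{j+1}Q_k-(Q_kVQ_k)(Q_kV^jQ_k)=Q_kV(1-Q_k)V^jQ_k
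\]
has trace norm at most $\|V\|^j\|[V,Q_k]\|_2\|Q_k\|_2=o(\varphi(h))$. By induction and (L), for all $j\geq0$ we get
\[
\varphi(h)^{-1}\Tr V_k^j\longrightarrow\gamma_k\tau[V^j],\qquad\gamma_k:=(k\delta)^p-((k-1)\delta)^p.
\]
Let $\mu$ be the measure such that $\int f\,d\mu=\tau[f(V)]$. Then the eigenvalue counting measure of $V_k$, divided by $\varphi(h)$, converges weakly to $\gamma_k\mu$. On $\ran Q_k$ we have $((k-1)\delta)^{2q}\le A_h\le(k\delta)^{2q}$. Therefore
\begin{align*}
\limsup\frac{N_q(V;h)}{\varphi(h)}&\le\sum_{k\le m}\gamma_k\,\mu\big\{v\le\epsilon-((k-1)\delta)^{2q}\big\}\le\int\big((\epsilon-v)_+^{\frac1{2q}}+\delta\big)^p\,d\mu(v),\\
\liminf\frac{N_q(V;h)}{\varphi(h)}&\ge\sum_{k\le m}\gamma_k\,\mu\big\{v<-\epsilon-(k\delta)^{2q}\big\}\ge\int\big((-\epsilon-v)_+^{\frac1{2q}}-\delta\big)_+^p\,d\mu(v).
\end{align*}
Both bounds tend to $\tau[V_-^r]$ as $\delta,\epsilon\to0$.
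\end{proof}

\section{A Trace Identity}\label{sec:Identity}
Let $A$ be a positive invertible operator with $A^{-1}\in\sL_2$, and let $(\xi_i)$ be an orthonormal basis with $A\xi_i=\alpha_i\xi_i$. Let $b\ge0$ be bounded. For $s>0$ set
\[
G_s=(A+s)^{-1},\qquad Y_s=(A+b+s)^{-1},\qquad Z_{i,s}=(\alpha_i+b+s)^{-1},
\]
and define
\[
\sE(A,b;s)=\sum_i\big\|Z_{i,s}^{\frac12}[b,Y_s]\xi_i\big\|^2.
\]
The sum is finite, since $Y_s\in\sL_2$.

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:id1}
\sE(A,b;s)=\sum_i\scal{(Z_{i,s}-Y_s)\xi_i}{\xi_i}.
\end{equation}
Moreover, with $F(x)=x-\log(1+x)$,
\begin{equation}\label{eq:id2}
\int_0^\infty\sE(A,b;s)\,ds=\sum_i\scal{F(b/\alpha_i)\xi_i}{\xi_i}-\Tr F\big(b^{\frac12}A^{-1}b^{\frac12}\big).
\end{equation}
If $A^{-1}\in\sL_1$, then~\eqref{eq:id2} also holds with $F(x)=-\log(1+x)$.
\end{lemma}
\begin{proof}
Drop the index $s$, and put $\eta_i=[b,Y]\xi_i$. As $Y(\alpha_i+b+s)\xi_i=\xi_i$, we have $(\alpha_i+b+s)Y\xi_i=\xi_i+\eta_i$. That is, $Z_i\eta_i=(Y-Z_i)\xi_i$. Using this twice gives
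\[
\scal{Z_i\eta_i}{\eta_i}=\scal{Y\xi_i}{\eta_i}-\scal{\xi_i}{Z_i\eta_i}=\scal{Y\xi_i}{\eta_i}+\scal{(Z_i-Y)\xi_i}{\xi_i}.
\]
Since $Y\in\sL_2$, we have $\sum_i\scal{Y\xi_i}{\eta_i}=\Tr[YbY-bY^2]=0$. This proves~\eqref{eq:id1}.

The resolvent identity gives $Y=G-GbG+GbYbG$, and likewise for $Z_i$ with $(\alpha_i+s)^{-1}$ in place of $G$. The first two terms cancel in~\eqref{eq:id1}, so
\[
\sE(A,b;s)=\sum_i(\alpha_i+s)^{-2}\scal{b^2Z_{i,s}\xi_i}{\xi_i}-\Tr[G_sbY_sbG_s].
\]
For $v\ge0$ we have $\int_0^\infty v^2(\alpha+s)^{-2}(\alpha+v+s)^{-1}ds=F(v/\alpha)$. So the first term integrates to the sum in~\eqref{eq:id2}, which is finite because $F(x)\le x^2/2$.

For the second term, put $T_s=b^{1/2}G_sb^{1/2}$. This family is continuous in $\sL_2$ on $[0,\infty)$, is $C^1$ on $(0,\infty)$, and tends to $0$ as $s\to\infty$. We have $\Tr F(T_s)=-\log\det_2(1+T_s)$, where $\det_2$ is the regularized determinant (see~\cite[Chapter~9]{Si}). Also $F'(T_s)=T_s(1+T_s)^{-1}=b^{1/2}Y_sb^{1/2}$. Hence
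\[
\frac d{ds}\Tr F(T_s)=-\Tr\big[F'(T_s)b^{\frac12}G_s^2b^{\frac12}\big]=-\Tr[G_sbY_sbG_s].
\]
Integrating gives~\eqref{eq:id2}. If $A^{-1}\in\sL_1$, the linear part of $F$ contributes $\Tr[bA^{-1}]$ to both terms, and so it can be omitted.
\end{proof}

The non-negativity of the right-hand side of~\eqref{eq:id2} can also be obtained by integrating the Golden--Thompson inequality. What we need is the formula for the defect, which controls commutators as follows.

\begin{lemma}\label{lem:defect}
Assume that $\Tr P_h\sim\tau[1]\varphi(h)$, and let $A_h$ be as in~\eqref{eq:notation} with $\rho<2$. If $\sE(A_h,b;s_h)=o(\varphi(h))$ for some numbers $s_h\in[1,2]$, then $b\in\sF_D$.
\end{lemma}
\begin{proof}
Write $Y=(A_h+b+s_h)^{-1}$ and $E=E_h(R)$, where $R>0$. As $Z_{i,s_h}\ge(\alpha_i+\|b\|+2)^{-1}$, we have
\[
\|[b,Y]E\|_2^2\le(R+\|b\|+2)\,\sE(A_h,b;s_h)=o(\varphi(h)).
\]
Thus $[b,Y]E$ is negligible, and so is its adjoint $-E[b,Y]$. From $Y=(A_h+s_h)^{-1}(1-bY)$ and $\|Y\|\le1$ we get $\|(1-E)Y\|\le(1+\|b\|)/R$. Hence $(1-E)[b,Y](1-E)$ has norm at most $2\|b\|(1+\|b\|)/R$. As $R$ is arbitrary, $[b,Y]$ is negligible by $(*)$.

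Now put $G=(A_h+1)^{-1}$ and $b'=b+s_h-1$. Then $G=(1+Gb')Y=Y(1+b'G)$, and so
\[
(1+Gb')[b',Y](1+b'G)=(1+Gb')b'G-Gb'(1+b'G)=[b',G].
\]
The outer factors on the left are bounded uniformly in $h$. Thus $[b,G]$ is negligible, and Lemma~\ref{lem:Folner} applies.
\end{proof}

\section{Weyl Laws for a Single Potential}\label{sec:Single}
We use Araki's inequality~\cite{Ar} in the following form. Let $c\ge0$ be bounded, let $K\ge0$ be compact, and let $\kappa\ge1$. If $F$ is continuous and increasing on $[0,\infty)$, $F(0)=0$, and $u\mapsto F(e^u)$ is convex, then
\begin{equation}\label{eq:Araki}
\Tr F\big((c^{\frac12}Kc^{\frac12})^\kappa\big)\le\Tr F\big(c^{\frac\kappa2}K^\kappa c^{\frac\kappa2}\big).
\end{equation}
This applies to $F(x)=x-\log(1+x)$, since $\frac d{du}F(e^u)=e^{2u}/(1+e^u)$ is increasing.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Put $c=V_-$ and $W_\epsilon=-c+\|V\|(1-c/\epsilon)_+$. By functional calculus, $-c\le V\le W_\epsilon$ and $\|(W_\epsilon)_--c\|\le\epsilon$. Both $-c$ and $W_\epsilon$ are in $\cA\cap\sF_D$, so they obey Weyl's law by Proposition~\ref{prop:suff}. The result follows from the monotonicity of $N_q$ on letting $\epsilon\to0$.

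\smallskip
(2) Put $c=V_-$. We choose parameters according to the two cases.
\begin{itemize}
\item If $r>1$, choose $\kappa\ge1$ such that $\rho:=r/\kappa\in(1,2)$, and let $F(x)=x-\log(1+x)$.
\item If $r<1$, take $\kappa=1$ and $\rho=r$, and let $F(x)=-\log(1+x)$.
\end{itemize}
Set $b=c^\kappa$ and $\beta=2q\kappa$, and use the notation~\eqref{eq:notation}. In both cases~\eqref{eq:id2} holds for $A=A_h$, and $I:=\int_0^\infty F'(x)x^{-\rho}dx$ converges absolutely. We estimate the two terms on the right-hand side of~\eqref{eq:id2}.

Let $g_y(v)=vy^{-2}F'(v/y)$, so that $F(v/\alpha)=\int_\alpha^\infty g_y(v)\,dy$. Then
\[
\sum_i\scal{F(b/\alpha_i)\xi_i}{\xi_i}=\int_0^\infty\Tr\big[g_y(b)E_h(y)\big]dy.
\]
We have $\|g_y(b)\|\le C\min(y^{-2},y^{-3})$ in the first case, and $\|g_y(b)\|\le C\min(y^{-1},y^{-2})$ in the second. By (L), \eqref{eq:Potter} and dominated convergence,
\begin{equation}\label{eq:first}
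\lim_{h\to0^+}\varphi(h)^{-1}\sum_i\scal{F(b/\alpha_i)\xi_i}{\xi_i}=\int_0^\infty\tau[g_y(b)]y^\rho\,dy=I\tau[b^\rho]=I\tau[c^r].
\end{equation}

Next, put $T_h=h^{-2q}c^{1/2}|D|^{-2q}c^{1/2}$. By~\eqref{eq:BS} we have $n(x;T_h^\kappa)=N_q(-c;hx^{1/\beta})$. Thus
\[
\Tr F\big(b^{\frac12}A_h^{-1}b^{\frac12}\big)\ge\Tr F(T_h^\kappa)=\int_0^\infty F'(x)N_q\big(-c;hx^{\frac1\beta}\big)dx.
\]
Here the inequality is~\eqref{eq:Araki} in the first case, and it is an equality in the second.

In the first case $F'\ge0$. Since $-c\le V$, the hypothesis gives $\liminf\varphi(h)^{-1}N_q(-c;hx^{1/\beta})\ge\tau[c^r]x^{-\rho}$, and we apply Fatou's lemma. In the second case $V=-c$, so $\varphi(h)^{-1}N_q(-c;hx^{1/\beta})\to\tau[c^r]x^{-\rho}$. Dominated convergence then applies, by~\eqref{eq:Potter} and the bound $n(x;T_h)\le\Tr E_h(\|c\|/x)$. In both cases,
\begin{equation}\label{eq:second}
\liminf_{h\to0^+}\varphi(h)^{-1}\Tr F\big(b^{\frac12}A_h^{-1}b^{\frac12}\big)\ge I\tau[c^r].
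\end{equation}

Combining~\eqref{eq:id2}, \eqref{eq:first} and~\eqref{eq:second} gives $\int_0^\infty\sE(A_h,b;s)\,ds=o(\varphi(h))$. As $\sE\ge0$, there are $s_h\in[1,2]$ such that $\sE(A_h,b;s_h)=o(\varphi(h))$. By Lemma~\ref{lem:defect} we get $b\in\sF_D$, and hence $c=b^{1/\kappa}\in\sF_D$.

\smallskip
(3) Sufficiency is Proposition~\ref{prop:suff}. If $q\neq p/2$, necessity follows by applying (2) to $V-\|V\|$. Suppose that $q=p/2$. Put $b=V+\|V\|\ge0$ and $A_h=(h|D|)^p$, so that $\rho=1$. For $t>0$ let
\[
u_i(t)=\scal{e^{-t(\alpha_i+b)}\xi_i}{\xi_i},\qquad v_i(t)=\scal{e^{-t(A_h+b)}\xi_i}{\xi_i}.
\]
By Jensen's inequality both numbers are at least $e^{-t(\alpha_i+\|b\|)}$. Both sequences have sum at most $\Tr e^{-tA_h}$. Using~\eqref{eq:Potter} with $\epsilon=\frac12$ we deduce that
\begin{equation}\label{eq:dom}
\sum_i|u_i(t)-v_i(t)|\le2t\|b\|\Tr e^{-tA_h}\le C\varphi(h)\max(t^{-\frac12},t^{\frac12}).
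\end{equation}
By~\eqref{eq:id1} and Fubini's theorem,
\[
\sE(A_h,b;1)=\int_0^\infty e^{-t}\Big(\Tr\big[e^{-tb}e^{-tA_h}\big]-\Tr e^{-t(A_h+b)}\Big)dt.
\]
The two traces are equal to
\[
t\int_0^\infty e^{-ty}\Tr\big[e^{-tb}E_h(y)\big]dy\qquad\text{and}\qquad t\int_0^\infty e^{-ty}N(A_h+b;y)\,dy.
\]
After division by $\varphi(h)$, the first tends to $t^{-1}\tau[e^{-tb}]$ by (L) and~\eqref{eq:Potter}. By the hypothesis and~\eqref{eq:Potter}, the second tends to $t\int_0^\infty e^{-ty}\tau[(y-b)_+]dy$, which is also $t^{-1}\tau[e^{-tb}]$. In view of~\eqref{eq:dom} we get $\sE(A_h,b;1)=o(\varphi(h))$, and Lemma~\ref{lem:defect} completes the proof.
\end{proof}

\begin{remark}
Let $c\in\cA$ be positive and $r\in(0,2)\setminus\{1\}$, and suppose that $w=\lim\varphi(h)^{-1}N_q(-c;h)$ exists. With $\kappa=1$ we have $I=-\pi/\sin\pi r$, and the computation in (2) gives
\[
w=\tau[c^r]+\frac{\sin\pi r}{\pi}\lim_{h\to0^+}\varphi(h)^{-1}\int_0^\infty\sE(A_h,c;s)\,ds.
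\]
Thus noncommutativity raises the Weyl coefficient for $r<1$ and lowers it for $1<r<2$. The exceptional value $r=1$ is the zero of the sine.
\end{remark}

\section{Semiclassical Weyl Laws and Integration Formulas}\label{sec:Main}
To apply Theorem~\ref{thm:D} we need the local Weyl law. We obtain it by the usual convexity argument for Riesz means.

\begin{lemma}\label{lem:local}
For any $q>0$, Condition $(\mathrm W_q)$ implies \textup{(L)}.
\end{lemma}
\begin{proof}
Let $A_h=(h|D|)^{2q}$, let $b=b^*\in\cA$ with $\|b\|\le1$, and let $0\le t<1$. Put
\[
S_h(t)=\Tr(1-A_h-tb)_+=\int_{-t}^1N(A_h+tb;\lambda)\,d\lambda.
\]
For $\lambda>t$ we have $\lambda-tb\in\cA_{++}$, so Lemma~\ref{lem:closure} gives $\varphi(h)^{-1}N(A_h+tb;\lambda)\to\tau[(\lambda-tb)^r]$. For $|\lambda|\le t$ the integrand is at most $N(A_h;2t)$. By bounded convergence, $\varphi(h)^{-1}S_h(0)\to\tau[1]/(r+1)$ and
\[
\limsup_{h\to0^+}\varphi(h)^{-1}S_h(t)\le\frac{\tau[(1-tb)^{r+1}]}{r+1}+\tau[1](2t)^{r+1}=\frac{\tau[1]}{r+1}-t\tau[b]+o(t).
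\]
On the other hand, $S_h(t)\ge\Tr[(1-A_h-tb)P_h]=S_h(0)-t\Tr[bP_h]$. Dividing by $t$ and letting $t\to0^+$ yields $\liminf\varphi(h)^{-1}\Tr[bP_h]\ge\tau[b]$. Applying this also to $-b$ proves (L).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $\sF_D$ is closed, Proposition~\ref{prop:suff} shows that (iv) implies (iii). By~\eqref{eq:BS}, $(\mathrm S_q)$ implies $(\mathrm W_q)$, so (iii) implies both (i) and (ii).

If (i) holds, then (L) holds by Lemma~\ref{lem:local}. Lemma~\ref{lem:closure} and Theorem~\ref{thm:D}(2) then give $\cA_{++}\subseteq\sF_D$. As $\cA_{++}$ spans $\cA$, we get (iv). If (ii) holds, then (L) holds by Lemma~\ref{lem:local} again, and Theorem~\ref{thm:D}(3) gives (iv).

Finally, under (iv), for $a,b\in\cA$ we have
\[
\big|\Tr[(ab-ba)P_h]\big|=\big|\Tr\big[a[b,P_h]\big]\big|\le\|a\|(2\Tr P_h)^{\frac12}\|[b,P_h]\|_2=o(\varphi(h)).
\]
Hence $\tau$ is a trace.
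\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\varphi(h)=h^{-p}$. If $p\ne2$, Condition~(W) is a case of Theorem~\ref{thm:B}(i). If $p=2$, then (L) holds by Lemma~\ref{lem:local}, and by Lemma~\ref{lem:Folner} the additional assumption is equivalent to Theorem~\ref{thm:B}(iv). This proves its necessity for (2). Example~\ref{ex:mean} shows that it does not follow from Condition~(W).

Parts (1) and (2) now follow from Theorem~\ref{thm:B} and Lemma~\ref{lem:Folner}. By~\eqref{eq:BS} and (2),
\begin{gather*}
h^pn\big(h^q;a|D|^{-q}\big)=h^pN_q(-a^*a;h)\longrightarrow\tau\big[|a|^{\frac pq}\big],\\
h^pn^\pm\big(h^q;|D|^{-\frac q2}a|D|^{-\frac q2}\big)=h^pN_{q/2}(\mp a;h)\longrightarrow\tau\big[a_\pm^{\frac pq}\big]\qquad(a=a^*).
\end{gather*}
By (1) and H\"older's inequality,
\[
|D|^{-\frac q2}a|D|^{-\frac q2}-a|D|^{-q}=\big[|D|^{-\frac q2},a\big]|D|^{-\frac q2}\in(\sL_{p/q,\infty})_0.
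\]
By~\eqref{eq:Fan}, a perturbation in this ideal does not change the limits of $j^{q/p}\mu_j$ or, for selfadjoint operators, of $j^{q/p}\lambda_j^\pm$. This gives (3). For (4), take $q=p$ and apply (3) to $a$, $\Re a$ and $\Im a$. The same perturbation argument, applied to real and imaginary parts, passes from $|D|^{-p/2}a|D|^{-p/2}$ to $a|D|^{-p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Lemma~\ref{lem:local} we may assume (L). Let $R=(hD\pm i)^{-1}$ with $h\le1$, and let $u,v\in\sH$. Putting $\xi=Ru$ and $\eta=R^*v$, we get
\[
\scal{[R,a]u}{v}=h\big(\scal{aD\xi}{\eta}-\scal{a\xi}{D\eta}\big).
\]
As $\|(1+D^2)^{\gamma/4}R\|^2\le h^{-\gamma}$, it follows that $\|[R,a]\|\le Ch^{1-\gamma}$. Thus $[(1+h^2D^2)^{-1},a]$ tends to $0$ in norm, and so it is negligible. Lemma~\ref{lem:Folner} then gives $\sA\subseteq\sF_D$.
\end{proof}

\begin{remark}
In~\cite[\S8]{Po1} the Weyl laws and integration formulas are extended to unbounded potentials under a Cwikel-type condition. That approximation argument uses the spectral triple only through the asymptotics in Theorem~\ref{thm:A}(3). So those extensions also hold with the hypotheses of Theorem~\ref{thm:A} in place of bounded commutators.
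\end{remark}

\section{Weyl Laws with Arbitrary Coefficients}\label{sec:Arbitrary}
Stahl's theorem~\cite[Theorems~1 and~2]{St} says that, for Hermitian matrices $X$ and $W$, there is a positive measure $\mu$ on the convex hull of $\Sp W$ such that $\Tr e^{X-sW}=\int e^{-sv}d\mu(v)$ for all $s\in\R$. (It is stated there for $W\ge0$ and $s\ge0$. The present form follows by a shift of $W$ and analytic continuation.)

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The counterexamples are given in Example~\ref{ex:even}. Suppose that $r=p/2$ is not an integer. Put $A_h=h^2D^2$ and $M=\|V\|$, and let $J$ be the convex hull of $\Sp V$. The assumption for $a=1$ gives $h^pN(A_h;y)\le Cy^r$ for all $h,y>0$. For $t>0$ and $s\in\R$, set
\[
\theta_h(t,s)=h^p\Tr e^{-tA_h-sV}.
\]
Compress $tA_h+sV$ to the range of $P_\eta$ and let $\eta\to0^+$. By the min-max principle the eigenvalues of the compressions decrease to those of $tA_h+sV$. Stahl's theorem and weak compactness thus give positive measures $\mu_{h,t}$ on $J$ such that
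\begin{equation}\label{eq:BMV}
\theta_h(t,s)=\int e^{-sv}d\mu_{h,t}(v),\qquad\mu_{h,t}(J)=\theta_h(t,0)\le Ct^{-r}.
\end{equation}

We claim that $\mu_{h,t}$ converges weakly as $h\to0^+$. Let $\omega$ and $\omega'$ be ultrafilters on $(0,1]$ converging to $0$, and let $\nu_t$ be the difference of the weak limits of $\mu_{h,t}$ along $\omega$ and $\omega'$. We must show that $\nu_t=0$. For $\epsilon>0$ we have
\[
\theta_h(t,t\epsilon)=t\int_{-\epsilon M}^\infty e^{-t\lambda}\,h^pN(A_h+\epsilon V;\lambda)\,d\lambda,\qquad h^pN(A_h+\epsilon V;\lambda)\le C(\lambda+\epsilon M)^r.
\]
For $\lambda>\epsilon M$ we have $\lambda-\epsilon V\in\cA_{++}$, so the integrand converges as $h\to0^+$ by Lemma~\ref{lem:closure}. By dominated convergence this range contributes equally to the limits along $\omega$ and $\omega'$. On the remaining interval $[-\epsilon M,\epsilon M]$, expand $e^{-t\lambda}$ to order $k$ in $\lambda$. For each fixed $t>0$ we obtain
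\[
\int e^{-t\epsilon v}d\nu_t(v)=R_{k,\epsilon}(t)+O(\epsilon^{k+1})\qquad\text{as }\epsilon\to0^+,
\]
where $R_{k,\epsilon}$ is a polynomial in $t$ of degree at most $k+1$.

Suppose that the moments of $\nu_t$ of order $<k$ vanish for all $t>0$. This assumption is void for $k=0$. Then
\[
\frac{(-t)^k}{k!}\int v^kd\nu_t(v)=\lim_{\epsilon\to0^+}\epsilon^{-k}R_{k,\epsilon}(t)\qquad\forall t>0.
\]
A pointwise limit of polynomials of bounded degree is a polynomial. By~\eqref{eq:BMV} this polynomial is bounded by $C_kt^{k-r}$ on the whole half-line $(0,\infty)$. As $k-r$ is not an integer, it is zero. By induction all the moments of $\nu_t$ vanish, which proves the claim.

Let $\mu_V=\Gamma(r+1)^{-1}\lim_{h\to0^+}\mu_{h,1}$. Since $\theta_h(t,s)=t^{-r}\theta_{h\sqrt t}(1,s)$, we get
\[
\lim_{h\to0^+}h^p\Tr e^{-t(A_h+V)}=\Gamma(r+1)t^{-r}\int e^{-tv}d\mu_V(v)\qquad\forall t>0.
\]
The right-hand side is the Laplace--Stieltjes transform of the continuous function $\lambda\mapsto\int(\lambda-v)_+^rd\mu_V(v)$. The continuity theorem for Laplace transforms~\cite[\S XIII.1, Theorem~2a]{Fe} then gives the stated limit for every $\lambda$.

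Finally, for $\lambda>M$ this limit is the number $w(\lambda-V)$ of Lemma~\ref{lem:closure}. Hence
\[
w(\lambda-V)=\sum_{k\ge0}(-1)^k\binom rk\lambda^{r-k}\int v^kd\mu_V(v).
\]
None of the binomial coefficients vanishes, so $w$ determines $\mu_V$.
\end{proof}

\section{Examples}\label{sec:Examples}
In this section $\varphi(h)=h^{-p}$.

\subsection{The exceptional dimensions}
Let $\sA$ act on a separable Hilbert space $\sK$. Take unit vectors $\zeta_j\in\sK$ and positive numbers $d_j\to\infty$, $j\geq1$. On $\sH=\sK\otimes\ell^2(\N)$ define $D(\zeta_j\otimes e_j)=d_j\zeta_j\otimes e_j$. On the orthogonal complement of these vectors let $D$ have the eigenvalues $2,4,8,\ldots$ in some orthonormal basis. Then $|D|^{-q}V|D|^{-q}=T+S$, where $T$ is diagonal with entries $d_j^{-2q}\scal{V\zeta_j}{\zeta_j}$ and $n(s;S)=O(\log(1/s))$ as $s\to0^+$. By~\eqref{eq:Fan} and~\eqref{eq:BS}, in the two examples below we have
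\begin{equation}\label{eq:model}
N_q(V;h)=\#\big\{j;\ (hd_j)^{2q}<-\scal{V\zeta_j}{\zeta_j}\big\}+o(h^{-p}).
\end{equation}

\begin{example}\label{ex:mean}
Take $\zeta_j=\zeta$ and $d_j=j^{1/p}$, and put $\tau[a]=\scal{a\zeta}{\zeta}$. Then (L) holds, and~\eqref{eq:model} gives
\[
\lim_{h\to0^+}h^pN_q(V;h)=\big(\tau[V]\big)_-^{r}.
\]
For $q=p/2$ every $V\le0$ therefore obeys Weyl's law. In particular, Condition~(W) holds if $p=2$.

Now let $\sA=\C^2$ and $\tau[(x,y)]=\frac12(x+y)$. The potential $(-1,1)$ violates Weyl's law at every order, so $\sA\cap\sF_D$ consists of the scalars. This shows that the additional assumption in Theorem~\ref{thm:A} is not automatic for $p=2$, and that Theorem~\ref{thm:D}(2) fails for $q=p/2$. If $q>p/2$, then the sign-changing potential $V=(-1,1-2^{1-1/r})$ obeys Weyl's law, although $V_-\notin\sF_D$.
\end{example}

\begin{example}\label{ex:even}
Let $p=2r$ with $r\in\N$, and let $\sA=\C^2$ act diagonally on $\sK=\C^2$. For $0\le k\le r+1$ put
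\[
\zeta^{(k)}=\frac{(\sqrt k,\sqrt{r+1-k})}{\sqrt{r+1}},\qquad\beta_k=\frac{(-1)^k}{2^{r+2}}\binom{r+1}k.
\]
The functions $x^p(1+\beta_k\sin\log\log x)$ are eventually increasing. We can thus choose the $\zeta_j$ among the $\zeta^{(k)}$, and choose the $d_j$, so that
\[
\#\{j;\ \zeta_j=\zeta^{(k)},\ d_j\le x\}\sim x^p(1+\beta_k\sin\log\log x)\qquad\text{as }x\to\infty.
\]
The function $\ell(k)=-\scal{V\zeta^{(k)}}{\zeta^{(k)}}$ is affine in $k$, and every real affine function arises from some $V=V^*\in\sA$. By~\eqref{eq:model},
\[
h^pN_1(V;h)=\sum_k\ell(k)_+^r+\sin(\log\log h^{-1})\sum_k\beta_k\ell(k)_+^r+o(1).
\]
If $V\le0$, the last sum is a multiple of the $(r+1)$-st finite difference of a polynomial of degree at most $r$, so it vanishes. Hence every $aD^2a$ obeys a Weyl law. If $\ell(k)=k-r$, the last sum is $\beta_{r+1}\ne0$, and there is no limit. For $p=2$ the coefficient $\sum_k\ell(k)$ is linear in $V$, so even Condition~(W) holds.
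\end{example}

\begin{example}\label{ex:torus}
Let $\sA=C^\infty(\T^2_\theta)$ be a quantum $2$-torus, with standard trace $\tau_0$ and flat Laplacian $\Delta$. For $k\in\sA_{++}$, let $D^2=k\Delta k$ be the conformally perturbed Laplacian of Connes--Tretkoff~\cite{CT}. By the semiclassical Weyl law for $\Delta$ in~\cite[\S1.9]{Po1},
\[
h^2N(h^2D^2+V;0)=h^2N(h^2\Delta+k^{-1}Vk^{-1};0)\longrightarrow\pi\tau_0\big[(k^{-1}Vk^{-1})_-\big].
\]
Taking $V\le0$ shows that Condition~(W) holds with $p=2$ and $\tau[a]=\pi\tau_0[k^{-2}a]$. If $k$ is not central, then $\tau$ is not a trace, and so $(\mathrm S_q)$ fails for every $q$ by Theorem~\ref{thm:B}.
\end{example}

\subsection{Amenable traces}
A state $\tau$ on a separable unital $C^*$-algebra $\sB$ is an \emph{amenable trace} if there are unital completely positive maps $\phi_n:\sB\to M_{k_n}(\C)$ such that, for all $a,b\in\sB$,
\[
k_n^{-1}\Tr\phi_n(a)\longrightarrow\tau[a],\qquad k_n^{-1}\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|_2^2\longrightarrow0.
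\]
See~\cite{Br} for equivalent definitions.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
For $p=2$, use Example~\ref{ex:mean}, taking for $\sK$ the sum of the GNS representation of $\tau$ and a faithful representation, and for $\zeta$ the GNS vector.

Let $p\ne2$. If Condition~(W) holds, then Theorem~\ref{thm:B}(iv) holds, and so the compressions $a\mapsto P_{1/n}aP_{1/n}$ show that $\tau$ is amenable.

Conversely, let $\phi_n$ be as above, and put $m_n=k_1+\cdots+k_n$. By repeating each map sufficiently often we may assume that $m_{n+1}/m_n\to1$. Stinespring's theorem gives unital representations $\pi_n$ on separable spaces $\sK_n$, and projections $Q_n$ of rank $k_n$, such that $\phi_n=Q_n\pi_n(\cdot)Q_n$. We have
\[
\|(1-Q_n)\pi_n(a)Q_n\|_2^2=\Tr\big[\phi_n(a^*a)-\phi_n(a^*)\phi_n(a)\big]=o(k_n).
\]
Let $\sH$ be the sum of the $\sK_n$ and a faithful separable representation. Set $D=m_n^{1/p}$ on $\ran Q_n$, and let $D$ have the eigenvalues $2,4,8,\ldots$ on the orthogonal complement of these ranges. If $m_n\le h^{-p}<m_{n+1}$, then $P_h-(Q_1+\cdots+Q_n)$ is a projection of rank $O(\log(1/h))$, and $m_n\sim h^{-p}$. It follows that (L) holds and $\sB\subseteq\sF_D$. Theorem~\ref{thm:B} then gives Condition~(W).
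\end{proof}

\section{Final Comments}
Theorem~\ref{thm:B} identifies the F\o lner property of the spectral projections of $|D|$ as the exact substitute for bounded commutators in semiclassical Weyl laws. In the nonclassical case, \eqref{eq:BS} turns these laws into eigenvalue asymptotics in the weak Lorentz ideals studied by Ponge--Tian~\cite{PT}.

All our results concern leading terms, unital algebras, and operators with compact resolvent. We have not treated the non-unital setting, which is the other direction proposed in the last section of~\cite{Po1}. The proof of Lemma~\ref{lem:local} perturbs around a constant potential, so it would have to be replaced there.

\end{document}
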